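\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\newcommand{\Rb}{\overline{R}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Nested floor sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B83, 11B57, 11D07, 11J71, 68Q17}

\begin{document}

\begin{abstract}
We determine all the pairs $(\alpha,\beta)$ of nonnegative reals that produce a given sequence $\fl{\fl{n\alpha}\beta}$. This solves Research Problem~3.50 of Graham, Knuth and Patashnik. For longer compositions, we prove a conjecture of Graham and O'Bryant on generic parameters, and we show that equality is coNP-complete for rational parameters. The identities between sums of the sequences $\fl{n\alpha}$ are also classified.
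\end{abstract}

\maketitle

\section{Introduction}

With a tuple $(\alpha_1,\ldots,\alpha_d)$ of positive real numbers, we associate the \emph{nested floor sequence}
\begin{equation}\label{eq:def}
f_{\alpha_1,\ldots,\alpha_d}(n)=\fl{\cdots\fl{\fl{n\alpha_1}\alpha_2}\cdots\alpha_d},\qquad n\geq 1.
\end{equation}
Its \emph{slope} $\theta=\alpha_1\cdots\alpha_d$ is the limit of $f_{\alpha_1,\ldots,\alpha_d}(n)/n$. The question studied here is what the sequence reveals about the individual factors of the slope.

For $d=2$, this is Research Problem~3.50 of \emph{Concrete Mathematics}~\cite{GKP}. It asks for a necessary and sufficient condition on two nonnegative reals $\alpha$ and $\beta$ under which they can be recovered from the multiset of the values $\fl{\fl{n\alpha}\beta}$. A sufficient condition is attributed there to unpublished notes of W.~Veech. The problem was taken up by R.~Graham and K.~O'Bryant~\cite{GO}. They conjectured that two tuples of $(0,1)^d$ that produce the same sequence are equal, provided that for each of them the numbers
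\begin{equation}\label{eq:generic}
1,\quad \alpha_1,\quad \alpha_1\alpha_2,\quad\ldots,\quad\alpha_1\cdots\alpha_d
\end{equation}
are linearly independent over $\Q$. The cases $d=2$ and $d=3$ are due to Rasmussen, whose method of moments is presented in~\cite{GO}. Without independence, coincidences do occur. For instance,
\begin{equation}\label{eq:sporadic}
f_{3/7,\,2/9}=f_{1/3,\,2/7}.
\end{equation}
Graham and O'Bryant observed many rational identities of this kind and left their structure open. They also asked for the identities between sums of sequences $\fl{n\alpha}$.

Compositions of two floor functions have since been studied from other points of view. The functions $t\mapsto\fl{\alpha t}$ of a real variable that commute were found by J.~Lagarias, T.~Murayama and D.~H.~Richman~\cite{LMR}, and those with a nonnegative commutator by Lagarias and Richman, see~\cite{LR} and its sequel. Comparisons between a nested floor sequence and $\fl{\theta n}$ may be found in~\cite{BC,WWY}.

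We shall solve the problem for $d=2$ in full, by listing all the pairs that produce the same sequence as a given one. When the slope is irrational, they correspond to the integer points of a quadrant or to an arithmetic progression in one of four sectors. When both parameters are rational, they are governed by the position of an interval among the Farey fractions. We shall also prove the conjecture of Graham and O'Bryant for every $d$. In our version the parameters are arbitrary positive numbers, and only one of the two tuples needs to satisfy the independence condition.

Section~\ref{sec:lattice} translates the problem into a statement on lattice points. The conjecture is proved in Section~\ref{sec:generic}, through the discontinuities of a function of $d$ variables. The classification for $d=2$ is stated in Sections~\ref{sec:irr} and~\ref{sec:rat}, and Corollary~\ref{cor:answer} is the resulting answer to Problem~3.50. Section~\ref{sec:hard} shows that the comparison of long rational tuples is computationally hard, and Section~\ref{sec:sums} deals with sums. Some questions that remain open are listed in Section~\ref{sec:open}. The two classification theorems are proved in Sections~\ref{sec:proofirr} and~\ref{sec:proofrat}.

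\section{Relationships between nested floors and lattice points}\label{sec:lattice}

We write $\{t\}=t-\fl{t}$ and $\N=\{1,2,\ldots\}$. If $\alpha\beta=0$, all the values $\fl{\fl{n\alpha}\beta}$ vanish, and the pair cannot be recovered. If $\alpha\beta>0$, the sequence is nondecreasing and tends to infinity, so it carries the same information as its multiset of values. From now on, all the parameters are positive.

\begin{df}
Let $\theta=\alpha\beta$. The \emph{class} of the pair $(\alpha,\beta)$ is the set of all $\alpha'>0$ such that $f_{\alpha',\theta/\alpha'}=f_{\alpha,\beta}$ on $\N$. The pair is \emph{rigid} if its class is reduced to $\alpha$.
\end{df}

Since the sequence determines its slope, the rigid pairs are exactly those that can be recovered. We shall compare two sequences through the integer points $(m,n)$ such that $m\leq f_{\alpha,\beta}(n)$.

\begin{lem}\label{lem:basic}
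Let $m\in\Z$, $n\in\N$ and $\delta=\theta n-m$. Then $m\leq f_{\alpha,\beta}(n)$ if and only if $\{\alpha n\}\leq\delta/\beta$. If
\begin{equation}\label{eq:xyN}
\alpha=\frac{x\theta+y}{N}\qquad\mbox{with}\quad x,y\in\Z,\quad N\in\N,
\end{equation}
this happens if and only if there is an integer $w$ such that
\begin{equation}\label{eq:w}
-\frac{y\delta}{\theta}\leq w\leq x\delta\qquad\mbox{and}\qquad w\equiv-(xm+yn)\pmod N.
\end{equation}
\end{lem}

\begin{proof}
The inequality $m\leq f_{\alpha,\beta}(n)$ means that some integer $k$ satisfies $m/\beta\leq k\leq\alpha n$. The first assertion follows from $m/\beta=\alpha n-\delta/\beta$. Under~\eqref{eq:xyN}, we have
\[
\frac{Nm}{\beta}=xm+yn-\frac{y\delta}{\theta}\qquad\mbox{and}\qquad N\alpha n=xm+yn+x\delta,
\]
and it suffices to put $w=Nk-(xm+yn)$.
\end{proof}

\section{Discontinuities and generic parameters}\label{sec:generic}

The next result contains the conjecture of Graham and O'Bryant.

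\begin{thm}\label{thm:generic}
Let $\alpha_1,\ldots,\alpha_d$ be positive reals such that the numbers~\eqref{eq:generic} are linearly independent over $\Q$. Let $\beta_1,\ldots,\beta_e$ be any positive reals, with $e\leq d$. If $f_{\alpha_1,\ldots,\alpha_d}=f_{\beta_1,\ldots,\beta_e}$ on $\N$, then $e=d$ and $\beta_j=\alpha_j$ for all $j$.
\end{thm}

The restriction $e\leq d$ is needed, since a factor equal to one may be appended to any tuple. The proof uses the rounding functions $[t]_\lambda=\lambda\fl{t/\lambda}$, which also appear in~\cite{LR}. Given positive numbers $\lambda=(\lambda_1,\ldots,\lambda_d)$ and $y\in\R^d$, we define
\[
z_0=0,\qquad z_j=[z_{j-1}+y_j]_{\lambda_j},\qquad\Phi_\lambda(y)=z_d,
\]
and we put $\lambda_0=0$. We shall detect a hyperplane through the jump at one of its points that lies on no competing hyperplane. This device is applied to sums of sawtooth functions in~\cite[Section~3]{DJ}.

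\begin{lem}\label{lem:jumps}
\begin{enumerate}
\item Let $Y_1,\ldots,Y_d$ be linear forms on $\R^r$. In any bounded open set, the function $\Phi_\lambda(Y_1,\ldots,Y_d)$ is locally constant outside finitely many hyperplanes, each of which is a level set of a nonzero $Y_j$.
\item Let $1\leq j\leq d$ and $c\in\lambda_j\Z+\lambda_{j-1}\Z$. There is an open box of $\R^d$ that is cut by the hyperplane $y_j=c$ into two open halves on which $\Phi_\lambda$ takes two different constant values.
\end{enumerate}
\end{lem}

\begin{proof}
On a bounded set, $z_{j-1}$ takes finitely many values. Where it is locally constant, so is $z_j$, unless $Y_j$ is a nonzero form and $z_{j-1}+Y_j\in\lambda_j\Z$. The first assertion follows by induction on $j$.

For the second one, write $c=a\lambda_j-b\lambda_{j-1}$ with integers $a$ and $b$. If $j\geq2$, we require that $0<y_i<\lambda_i$ for $i\leq j-2$ and that $b\lambda_{j-1}<y_{j-1}<(b+1)\lambda_{j-1}$. In all cases $z_{j-1}=b\lambda_{j-1}$. For $|y_j-c|<\lambda_j$, the value of $z_j$ is then $(a-1)\lambda_j$ on one side of the hyperplane and $a\lambda_j$ on the other.

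Suppose that $z_i$ takes two values $z^-<z^+$ on the two sides, where $j\leq i<d$. We restrict $y_{i+1}$ to an open subinterval of $(-z^+,-z^-)$ on which both $[z^-+y_{i+1}]_{\lambda_{i+1}}$ and $[z^++y_{i+1}]_{\lambda_{i+1}}$ are constant. The first value is negative and the second is not, so the jump passes to $z_{i+1}$. It finally reaches $z_d$.
\end{proof}

\begin{lem}\label{lem:peel}
Assume that $\lambda_j/\lambda_{j-1}$ is irrational for $2\leq j\leq d$. Let $\mu_1,\ldots,\mu_d$ be positive and let $\sigma$ be a permutation. If $\Phi_\lambda(y)=\Phi_\mu(y_{\sigma(1)},\ldots,y_{\sigma(d)})$ for almost every $y$, then $\sigma$ is the identity and $\mu=\lambda$.
\end{lem}

\begin{proof}
Let $j=\sigma(1)$. The right-hand side depends on $y_j$ only through $[y_j]_{\mu_1}$. By Lemma~\ref{lem:jumps}(2), the group $\lambda_j\Z+\lambda_{j-1}\Z$ is therefore contained in $\mu_1\Z$. This group is dense when $j\geq2$, so $j=1$ and $\lambda_1\in\mu_1\Z$. The left-hand side depends on $y_1$ only through $[y_1]_{\lambda_1}$, and the same lemma applied to $\Phi_\mu$ gives $\mu_1\in\lambda_1\Z$. Hence $\mu_1=\lambda_1$. Restricting the identity to $0<y_1<\lambda_1$, we obtain an identity of the same form in the other $d-1$ variables. We conclude by induction.
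\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\theta_j=\alpha_1\cdots\alpha_j$ and $\theta'_i=\beta_1\cdots\beta_i$, and put $\lambda_j=1/\theta_j$ and $\mu_i=1/\theta'_i$ for $i,j\geq1$. The slopes $\theta_d$ and $\theta'_e$ are equal. We choose a basis $1,\gamma_1,\ldots,\gamma_r$ of the $\Q$-vector space spanned by $1$, the $\theta_j$ and the $\theta'_i$. After dividing $\gamma=(\gamma_1,\ldots,\gamma_r)$ by a suitable integer, we have
\[
\theta_j-A_j(\gamma)\in\tfrac1Q\Z\qquad\mbox{and}\qquad\theta'_i-B_i(\gamma)\in\tfrac1Q\Z,
\]
where $Q\in\N$ and the $A_j$ and $B_i$ are linear forms on $\R^r$ with integer coefficients. The forms $A_1,\ldots,A_d$ are linearly independent by assumption, and $A_d=B_e$. With $A_0=B_0=0$ and $\mu_0=0$, let
\[
Y_j=\lambda_jA_j-\lambda_{j-1}A_{j-1}\qquad\mbox{and}\qquad Y'_i=\mu_iB_i-\mu_{i-1}B_{i-1}.
\]
The forms $Y_j$ are again independent, and $\sum_jY_j=\sum_iY'_i$.

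Let $t=n\gamma-k$, with $n\in Q\N$ and $k\in\Z^r$. These points are dense in $\R^r$ by Kronecker's theorem. The numbers $g_j=n-\lambda_jA_j(t)$ belong to $\lambda_j\Z$, and we have $Y_1(t)=n-g_1$ and $Y_j(t)=g_{j-1}-g_j$ for $j\geq2$. An induction shows that, at the point $y=(Y_1(t),\ldots,Y_d(t))$,
\[
z_j=\lambda_jf_{\alpha_1,\ldots,\alpha_j}(n)-g_j.
\]
The same computation applies to the second tuple, with the same final shift $g_d$. Thus
\begin{equation}\label{eq:Phi}
\Phi_\lambda(Y_1(t),\ldots,Y_d(t))=\Phi_\mu(Y'_1(t),\ldots,Y'_e(t))
\end{equation}
on a dense set. By Lemma~\ref{lem:jumps}(1), this holds almost everywhere.

Fix $j$. By Lemma~\ref{lem:jumps}(2), the left-hand side jumps across a bounded open piece of a level set of $Y_j$. If no $Y'_i$ were a nonzero multiple of $Y_j$, this piece would contain a point near which the right-hand side is constant, contradicting~\eqref{eq:Phi}. The forms $Y_j$ are pairwise nonproportional and $e\leq d$. It follows that $e=d$ and $Y'_i=c_iY_{\sigma(i)}$ for some permutation $\sigma$. The equality $\sum_jY_j=\sum_iY'_i$ forces $c_i=1$ for all $i$.

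Finally, $(Y_1,\ldots,Y_d)$ maps $\R^r$ onto $\R^d$, and the ratios $\lambda_{j-1}/\lambda_j=\alpha_j$ are irrational for $j\geq2$. Lemma~\ref{lem:peel} applies and gives $\mu=\lambda$.
\end{proof}

\section{Pairs with an irrational parameter}\label{sec:irr}

We return to $d=2$, and first assume that the slope $\theta$ is irrational. If $\alpha\notin\Q\theta+\Q$, the pair is rigid by Theorem~\ref{thm:generic}. Otherwise $\alpha$ has a unique representation~\eqref{eq:xyN} with $\gcd(x,y,N)=1$. The class then depends on the position of $(x,y)$ with respect to the four sectors
\begin{align*}
\mathcal A^+&=\{y\geq0,\ (N-1)y<x\theta\}, &\mathcal A^-&=\{y<0,\ (N+1)|y|<x\theta\},\\
\mathcal B^+&=\{x\geq0,\ (N-1)x\theta<y\}, &\mathcal B^-&=\{x<0,\ (N+1)|x|\theta<y\}.
\end{align*}
They are pairwise disjoint, except for $\mathcal A^+$ and $\mathcal B^+$ when $N=1$.

\begin{thm}\label{thm:irr}
Let $\theta$ be irrational, and let $\alpha$ be given by~\eqref{eq:xyN} with $\gcd(x,y,N)=1$. If $N=1$ and $x,y\geq0$, the class of $(\alpha,\beta)$ consists of all the positive numbers $x'\theta+y'$ with integers $x',y'\geq0$. In the other cases, it is as follows.
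\begin{enumerate}
\item If $(x,y)$ lies in $\mathcal A^+$ or in $\mathcal A^-$, the class consists of the numbers $(x\theta+y')/N$ such that $y'\equiv y\pmod N$ and $(x,y')$ lies in the same sector.
\item If $(x,y)$ lies in $\mathcal B^+$ or in $\mathcal B^-$, the class consists of the numbers $(x'\theta+y)/N$ such that $x'\equiv x\pmod N$ and $(x',y)$ lies in the same sector.
\item If $(x,y)$ lies in none of the four sectors, the pair is rigid.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:proofirr}. As an example, take $\theta=\sqrt2$ and $(x,y,N)=(3,0,2)$. The class consists of the three numbers $3/\sqrt2+k$ with $k\in\{0,1,2\}$.

A rational slope with irrational factors is simpler to handle.

\begin{prp}\label{prp:mixed}
Let $\theta=p/q$ in lowest terms, and let $\alpha$ be irrational. If $\alpha<p$, the pair $(\alpha,\beta)$ is rigid. If $\alpha>p$, its class consists of all the irrational numbers larger than $p$.
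\end{prp}

\begin{proof}
Put $\ell=pn-qm$. By Lemma~\ref{lem:basic}, the inequality $m\leq f_{\alpha,\beta}(n)$ is equivalent to $\{\alpha n\}\leq\ell\alpha/p$. It has a solution with $\ell=0$ if and only if $\alpha$ is rational, so the class contains only irrational numbers. For $\ell=1$, the integer $n$ runs through a residue class modulo $q$. By equidistribution, the inequality holds there with frequency $\min\{1,\alpha/p\}$. This number is therefore constant on the class. Conversely, for every irrational $\alpha>p$, the inequality holds exactly when $\ell\geq1$.
\end{proof}

\section{Pairs of rational parameters}\label{sec:rat}

Assume now that $\alpha$ and $\beta$ are rational, and write in lowest terms
\[
\theta=\frac pq\qquad\mbox{and}\qquad q\alpha=\frac MN.
\]
We choose integers $x$ and $y$ such that $M=px+qy$. Then~\eqref{eq:xyN} holds, and we introduce the interval
\[
I(x,y)=\Bigl[-\frac yp,\frac xq\Bigr],
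\]
whose length is $M/(pq)$. Another choice of $(x,y)$ translates it by an integer. The number $h(M)$ of integers that it contains is the number of representations $M=pa+qb$ with integers $a,b\geq0$.

\subsection{Rows and admissible intervals}

For a bounded interval $J$ and $\ell\in\N$, the $\ell$-th \emph{row} of $J$ is $R_\ell(J)=\Z\cap\ell J$. The \emph{reduced row} $\Rb_\ell(J)$ is its image in $\Z/N\Z$. A row is \emph{full} if it has at least $N$ elements, that is, if the reduced row is the whole group. We shall use the following elementary fact: for $\ell\geq2$ and $w\in\Z$,
\begin{equation}\label{eq:between}
\frac w\ell\leq\frac{w-\fl{w/\ell}}{\ell-1}\leq\frac{w+1}{\ell}.
\end{equation}

Let $I=[s,t]$, with $s<t$, be an interval whose first row is not full. Only the rows with $\ell<N/(t-s)$ can fail to be full. Letting $\ell$ range over the rows that are not full, we put
\[
s_0=\max_\ell\frac{\cl{\ell s}-1}{\ell},\qquad t_0=\min_\ell\frac{\fl{\ell t}+1}{\ell},\qquad\widehat I=(s_0,t_0).
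\]
The open interval $\widehat I$ contains $I$. Let $L$ be the least integer such that $R_L(\widehat I)$ has more than $N$ elements. The intervals $I$ and $\widehat I$ have the same first row, so $L\geq2$. By~\eqref{eq:between}, the interval $\widehat I$ contains fractions with denominator less than $L$. We denote the smallest of them by $s_1$ and the largest by $t_1$.

\begin{df}\label{df:adm}
An interval $[s',t']$, with $s'<t'$, is \emph{admissible} for $I$ if
\[
s_0<s'\leq s_1,\qquad t_1\leq t'<t_0\qquad\mbox{and}\qquad\fl{Lt'}-\cl{Ls'}\geq N-1.
\]
\end{df}

\subsection{The classification}

We fix integers $m_1$ and $n_1$ such that $pn_1-qm_1=1$.

\begin{thm}\label{thm:rat}
With the above notation, the class of $(\alpha,\beta)$ consists of the numbers $M'/(qN)$, where $M'$ ranges over the following positive integers coprime to $N$.
\begin{enumerate}
\item If $h(M)\geq N$, those such that $h(M')\geq N$.
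\item If $h(M)=N-1\geq2$, those such that $h(M')=N-1$ and
\[
M\bigl(\fl{M'n_1/q}+1\bigr)\equiv M'\bigl(\fl{Mn_1/q}+1\bigr)\pmod N.
\]
\item In all other cases, the integers $px'+qy'$ such that, for some $\eps\in\{-1,1\}$,
\[
(x',y')\equiv\eps(x,y)\pmod N
\]
and the interval $\eps I(x',y')$ is admissible for $I(x,y)$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:proofrat}. Apart from the two degenerate families (1) and (2), every rational identity thus comes from moving the endpoints of the interval within explicit bounds, possibly after a reflection. For each sign $\eps$, the points $(x',y')$ are those of a coset of $N\Z^2$ that lie in a rectangle and satisfy one more inequality.

Let us explain~\eqref{eq:sporadic} in this way. Here $\theta=2/21$, $M=9$ and $N=1$. We may take $(x,y)=(15,-1)$, so that $I(x,y)=[1/2,5/7]$. Only the first row is empty. Hence $\widehat I=(0,1)$, $L=3$ and $s_1=t_1=1/2$. The admissible intervals are the closed subintervals of $(0,1)$ that contain $1/2$ and at least one of $1/3$ and $2/3$. Both signs $\eps$ give the same values of $M'$, and the sequence is produced by exactly seven pairs:
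\[
\Bigl(\frac{M'}{21},\frac{2}{M'}\Bigr),\qquad M'=7,9,\ldots,19.
\]

When $N=1$, the indices of the nonempty rows form, together with zero, a proportionally modular numerical semigroup~\cite{RGGU}. The intervals that define a given semigroup of this kind were studied by M.~Bullejos and J.~C.~Rosales~\cite{BR} by means of the Stern--Brocot tree. Our proof also relies on Farey neighbors, and carries out this analysis for rows reduced modulo an arbitrary $N$.

\subsection{The answer to Problem~3.50}

Theorems~\ref{thm:generic}, \ref{thm:irr} and~\ref{thm:rat} and Proposition~\ref{prp:mixed} cover all the positive pairs. Since the four sectors are convex, they yield the following criterion.

\begin{cor}\label{cor:answer}
Two nonnegative reals $\alpha$ and $\beta$ are determined by the multiset of the values $\fl{\fl{n\alpha}\beta}$, $n\geq1$, if and only if none of the following holds, where $\theta=\alpha\beta$.
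\begin{enumerate}
\item The slope $\theta$ vanishes.
\item The slope is irrational, and $\alpha=x\theta+y$ with integers $x,y\geq0$.
\item The slope is irrational, \eqref{eq:xyN} holds with $\gcd(x,y,N)=1$, and either one of the sectors $\mathcal A^\pm$ contains $(x,y)$ and one of the points $(x,y\pm N)$, or one of the sectors $\mathcal B^\pm$ contains $(x,y)$ and one of the points $(x\pm N,y)$.
\item The slope is $p/q$ in lowest terms, and $\alpha$ is irrational and larger than $p$.
\item Both parameters are positive rationals, and either $h(M)\geq N$, or the finite list in case (2) or (3) of Theorem~\ref{thm:rat} contains an integer other than $M$.
\end{enumerate}
\end{cor}

\section{Long compositions with rational parameters}\label{sec:hard}

Graham and O'Bryant~\cite[Problem~2]{GO} asked for a condition characterizing the equality of two sequences~\eqref{eq:def} of any lengths. Unless $\mathrm P=\mathrm{NP}$, no such condition can be checked in polynomial time.

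\begin{thm}\label{thm:hard}
Deciding whether two tuples of positive rationals, written in binary, produce the same nested floor sequence is coNP-complete. This remains true when one of the tuples has length two.
\end{thm}

\begin{proof}
Let $D$ be the product of all the denominators in the two tuples. Each sequence satisfies $f(n+D)=f(n)+f(D)$. If the sequences differ, they therefore differ at some $n\leq D$, and this can be verified in polynomial time. So the problem is in coNP.

We now use the encoding of 3-SAT by simultaneous incongruences, which goes back to Stockmeyer and Meyer~\cite{SM}. Associate the $i$-th odd prime $p_i$ with the $i$-th variable. Forbid the residues $2,\ldots,p_i-1$ modulo $p_i$, and read the residues $0$ and $1$ as truth values. Each clause on three distinct variables forbids one residue modulo a product of three primes. The formula is then satisfiable if and only if a system
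\begin{equation}\label{eq:incong}
n\not\equiv a_i\pmod{b_i},\qquad1\leq i\leq u,
\end{equation}
has a solution. The $b_i$ are odd, and both $u$ and $B=\max_ib_i$ are bounded by a polynomial in the size of the formula.

Let $k$ be the least power of two with $k\geq uB$, and let $r$ be a prime with $k+1<r\leq2k+2$. For each $i$, choose an integer $j\in[(i-1)B,iB)$ with $j\equiv a_i\pmod{b_i}$, and put $q_j=b_i$. Put $q_j=r$ for the other $j\in\{0,\ldots,k\}$. Let $Q$ be the least common multiple of the $q_j$.

For $b\in\N$, the map $\tau_b=f_{(b+1)/b,\,b/(b+1)}$ sends an integer $n$ to $n$ if $b$ divides $n$, and to $n-1$ otherwise. Consider $F=\tau_{q_k}\circ\cdots\circ\tau_{q_0}$. The loss $n-F(n)$ lies between $0$ and $k+1$. It vanishes if and only if $Q$ divides $n$. It equals $k+1$ if and only if $n\not\equiv j\pmod{q_j}$ for all $j$. The conditions modulo $r$ exclude fewer than $r$ residues, and $r$ is coprime to the $b_i$. Hence the loss $k+1$ occurs on some residue class modulo $Q$ if and only if~\eqref{eq:incong} has a solution.

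The sequence $G(n)=\fl{F(kn)/k}$ is a nested floor sequence of length $2k+4$. Since $k$ is coprime to $Q$, it equals $n$ when $Q$ divides $n$. It equals $n-2$ when the loss at $kn$ is $k+1$, and $n-1$ otherwise. As $kn$ meets every residue class modulo $Q$, we have $G=\tau_Q$ on $\N$ if and only if the formula is unsatisfiable. The construction takes polynomial time.
\end{proof}

\section{Sums of floor sequences}\label{sec:sums}

The \emph{order} of $\gamma\in(0,1)$ is its order in $\R/\Z$, which is infinite when $\gamma$ is irrational. The next result answers~\cite[Problem~1]{GO}. As suspected there, complementary parameters are the only source of identities.

\begin{prp}
Let $\alpha_1,\ldots,\alpha_d,\beta_1,\ldots,\beta_e\in(0,1)$, with $\alpha_i\neq\beta_j$ for all $i$ and $j$. Then $\sum_i\fl{n\alpha_i}=\sum_j\fl{n\beta_j}$ for all $n\in\N$ if and only if each of the two lists splits into pairs $(\gamma,1-\gamma)$, and the two lists have the same number of pairs of each order.
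\end{prp}

\begin{proof}
The sum $\fl{n\gamma}+\fl{n(1-\gamma)}$ is $n$ if $n\gamma\in\Z$, and $n-1$ otherwise. So the condition is sufficient.

Conversely, consider the signed measure $\nu=\sum_i\delta_{\alpha_i}-\sum_j\delta_{\beta_j}$. Comparing slopes, we see that $\int\{n\gamma\}\,\dd\nu(\gamma)=0$ for all $n\in\N$. Fix $n$. By Dirichlet's theorem, there are integers $n_k\to\infty$ such that $(n_k+n)\gamma$ is an integer for each rational atom $\gamma$, and tends to zero modulo one for each irrational atom. Passing to the limit gives $\int\{-n\gamma\}\,\dd\nu(\gamma)=0$. With $\psi(t)=(\{t\}-\{-t\})/2$, the sum and the difference of these relations read
\[
\nu\bigl(\{\gamma\:|\:n\gamma\notin\Z\}\bigr)=0\qquad\mbox{and}\qquad\int\psi(n\gamma)\,\dd\nu(\gamma)=0.
\]

The first relation with $n=1$ shows that $\nu$ has total mass zero. For general $n$, it then shows that the points whose order divides $n$ have total mass zero. By induction, the points of each finite order have total mass zero, and hence so do those of infinite order.

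For the second relation, we use Davenport's identity~\cite{Da}: for every real $t$,
\[
\sum_{k=1}^\infty\frac{\mu(k)}{k}\psi(kt)=-\frac1\pi\sin(2\pi t),
\]
where $\mu$ is the M\"obius function. It yields $\int\sin(2\pi n\gamma)\,\dd\nu(\gamma)=0$ for all $n$. Thus $\nu$ is invariant under $\gamma\mapsto1-\gamma$. It has no mass at $1/2$, the only point of order two, and the result follows.
\end{proof}

\section{Further remarks and open questions}\label{sec:open}

\subsection{Three or more factors}

Theorem~\ref{thm:hard} does not rule out a classification for each fixed length. We do not have one for $d=3$ when the numbers~\eqref{eq:generic} are linearly dependent. One may replace two consecutive factors of a tuple by a pair that produces the same sequence. It would be interesting to know which further operations are needed to generate all the identities.

\subsection{Counting the rigid pairs}

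Fix $p$, $q$ and $N$. If $M\geq Npq$, then $h(M)\geq N$, so only finitely many values of $M$ give a rigid pair. Theorem~\ref{thm:rat} reduces their enumeration to a lattice point problem. We have not determined the asymptotic behavior of their number.

\section{Proof of Theorem~\ref{thm:irr}}\label{sec:proofirr}

By Theorem~\ref{thm:generic}, every member $\alpha'$ of the class lies in $\Q\theta+\Q$. We therefore compare $\alpha$ with a positive number $\alpha'=(x'\theta+y')/N'$, where $\gcd(x',y',N')=1$. For a residue $r$ modulo $N$, let
\[
S_r=\{\delta>0\:|\:-y\delta/\theta\leq w\leq x\delta\ \mbox{ for some integer }w\equiv r\ (\mathrm{mod}\ N)\},
\]
and define $S'_r$ in the same way from $\alpha'$. Since $x\theta+y>0$, there are three possible configurations of signs.

If $x,y\geq0$, then $S_0=(0,\infty)$ and, for $1\leq r\leq N-1$,
\begin{equation}\label{eq:pp}
S_r=[\delta_r,\infty)\qquad\mbox{with}\qquad\delta_r=\min\Bigl\{\frac rx,\frac{(N-r)\theta}{y}\Bigr\}.
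\end{equation}
A quotient with denominator zero is read as infinite. If $y<0<x$, then
\begin{equation}\label{eq:pm}
S_r=\bigcup_{w\in\N,\ w\equiv r}\Bigl[\frac wx,\frac{w\theta}{|y|}\Bigr].
\end{equation}
If $x<0<y$, then
\begin{equation}\label{eq:mp}
S_{-r}=\bigcup_{w\in\N,\ w\equiv r}\Bigl[\frac{w\theta}{y},\frac{w}{|x|}\Bigr].
\end{equation}
In the last two formulas, consecutive intervals overlap when $w$ is large. So every $S_r$ is a finite union of nondegenerate intervals that are closed in $(0,\infty)$. Moreover, in each configuration the $N$ sets $S_r$ have distinct infima. For~\eqref{eq:pp}, this uses the irrationality of $\theta$.

By Lemma~\ref{lem:basic}, we have $m\leq f_{\alpha,\beta}(n)$ if and only if $\theta n-m\in S_{-(xm+yn)}$. When $(m,n)\in\Z\times\N$ runs through a residue class modulo $NN'$, the numbers $\theta n-m$ are dense in $\R$. Consequently, $\alpha'$ is in the class if and only if
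\begin{equation}\label{eq:SS}
\forall(m,n)\in\Z^2\qquad S_{xm+yn}=S'_{x'm+y'n}.
\end{equation}

Assume that~\eqref{eq:SS} holds. The form $xm+yn$ takes all the residues modulo $N$, and likewise for the second form modulo $N'$. The two families of sets are thus the same, and $N=N'$. The infimum of $S_0=S'_0$ is zero in the first configuration, a positive rational in the second, and irrational in the third. So both pairs have the same configuration. We examine each one in turn.

\medskip
\noindent\emph{The case $y<0<x$.} The minimum of $S_r$ is $r/x$ for $1\leq r\leq N$. Comparing the smallest minima gives $x'=x$. It follows that $S_r=S'_r$ for every $r$, and~\eqref{eq:SS} with $(m,n)=(0,1)$ gives $y'\equiv y\pmod N$.

In~\eqref{eq:pm}, there is a gap between the intervals indexed by $w$ and $w+N$ if and only if $x\theta/|y|<1+N/w$. Hence all the sets $S_r$ are half-lines if and only if $(x,y)\in\mathcal A^-$. In that case $(x,y')\in\mathcal A^-$ as well. Conversely, any $(x,y')\in\mathcal A^-$ with $y'\equiv y\pmod N$ gives the same half-lines $[r/x,\infty)$, and satisfies~\eqref{eq:SS}. If $(x,y)\notin\mathcal A^-$, the first component of $S_1$ ends at $\theta/|y|$, and that of $S'_1$ ends at $\theta/|y'|$. Thus $y'=y$.

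\medskip
\noindent\emph{The case $x<0<y$.} The minima in~\eqref{eq:mp} give in the same way $y'=y$ and $x'\equiv x\pmod N$. There is a gap after the interval indexed by $w$ if and only if $y/(|x|\theta)<1+N/w$. So all the sets are half-lines exactly when $(x,y)\in\mathcal B^-$, and they are then independent of $x$. Otherwise, the first component of $S_{-1}$ ends at $1/|x|$, and $x'=x$.

\medskip
\noindent\emph{The case $x,y\geq0$.} If $N=1$, the only set is $(0,\infty)$, and~\eqref{eq:SS} holds for all pairs in this configuration. Let $N\geq2$. The threshold $\delta_r$ is rational if and only if $ry<(N-r)x\theta$. Hence the thresholds are all rational exactly in $\mathcal A^+$, and all irrational exactly in $\mathcal B^+$. If some threshold is rational, the least rational one is $\delta_1=1/x$, so $x'=x$. If some threshold is irrational, the least irrational one is $\delta_{N-1}=\theta/y$, so $y'=y$. The pair is therefore rigid outside the two sectors.

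In $\mathcal A^+$, we have $\delta_r=r/x$ for all $r$. So~\eqref{eq:SS} holds if and only if $(x',y')\in\mathcal A^+$, $x'=x$ and $y'\equiv y\pmod N$. In $\mathcal B^+$, we have $\delta_r=(N-r)\theta/y$ for all $r$. So~\eqref{eq:SS} holds if and only if $(x',y')\in\mathcal B^+$, $y'=y$ and $x'\equiv x\pmod N$. This proves the theorem.

\section{Proof of Theorem~\ref{thm:rat}}\label{sec:proofrat}

We first describe the intervals that meet $I$ and have the same reduced rows. We then show that the general situation reduces to this one.

\subsection{Moving the endpoints}

\begin{lem}\label{lem:adm}
Let $I$ and $J$ be compact intervals of positive length, and assume that the first row of $I$ is not full. If $J$ is admissible for $I$, then $\Rb_\ell(J)=\Rb_\ell(I)$ for all $\ell\in\N$. The converse holds if $J$ meets $I$.
\end{lem}

\begin{proof}
By construction, every row of $I$ that is not full is equal to the corresponding row of $\widehat I$. So $I$ and $\widehat I$ have the same reduced rows. Each endpoint of $\widehat I$ is a fraction $w/\ell$ such that the residue of $w$ is not in $\Rb_\ell(I)$.

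Assume that $J$ meets $I$ and has the same reduced rows. Then $J$ contains neither $s_0$ nor $t_0$, so $J\subseteq\widehat I$. For $\ell<L$, the elements of $R_\ell(\widehat I)$ have distinct residues, so they all belong to $R_\ell(J)$. Thus $J$ contains $s_1$ and $t_1$. Finally, the row $R_L(J)$ is full. These are the conditions of Definition~\ref{df:adm}.

Assume now that $J$ is admissible. Then $J\subseteq\widehat I$, these two intervals have the same rows for $\ell<L$, and $R_L(J)$ is full. It suffices to show that $R_\ell(J)$ is full for all $\ell>L$. We can find consecutive integers $w,\ldots,w+N$ in $R_L(\widehat I)$ that all lie in $R_L(J)$, except possibly one of the two extreme ones. Let $K=[w/L,(w+N)/L]$. Its rows are full for $\ell\geq L$, so there is nothing to prove if $K\subseteq J$. By symmetry, we may assume that the missing endpoint is $(w+N)/L$.

This fraction is in lowest terms, since $J$ contains all the fractions of $\widehat I$ with a smaller denominator. Let $z/k$ be its predecessor among the reduced fractions with denominator at most $L$. Then $z/k\in K$. It also lies in $J$, because either $k<L$, or $k=L$ and $w\leq z<w+N$. Hence $[w/L,z/k]\subseteq J$.

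Let $v\in R_\ell(K)\setminus R_\ell(J)$. Then $z/k<v/\ell\leq(w+N)/L$. Consecutive Farey fractions give a basis of $\Z^2$, so
\[
(\ell,v)=i(k,z)+j(L,w+N)
\]
with integers $i,j\geq0$. It follows that $(\ell,v-jN)=i(k,z)+j(L,w)$, and therefore $v-jN\in R_\ell(J)$. Thus $\Rb_\ell(J)$ contains $\Rb_\ell(K)$, which ends the proof.
\end{proof}

\subsection{Lifting a congruence}

\begin{lem}\label{lem:lift}
Let $I$ and $I'$ be compact intervals of positive length. Let $\kappa$ and $c$ be integers, with $\kappa$ coprime to $N$, and assume that
\begin{equation}\label{eq:affine}
\forall\ell\in\N\qquad\Rb_\ell(I')=\kappa\Rb_\ell(I)+c\ell.
\end{equation}
Let $h=\#R_1(I)$. Assume that $h<N$, and that $h\leq1$ or $h\leq N-2$. Then there exist $\eps\in\{-1,1\}$ and $k\in\Z$ such that $\eps\equiv\kappa$ and $k\equiv c$ modulo $N$, and such that $I'$ meets $\eps I+k$.
\end{lem}

\begin{proof}
By~\eqref{eq:affine}, the first row of $I'$ also has $h$ elements.

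Assume first that $2\leq h\leq N-2$, and take $1\leq\kappa\leq N-1$. The set $\Rb_1(I)$ has $h-1$ elements in common with its translate by $1$. So $\Rb_1(I')$ has $h-1$ elements in common with its translate by $\kappa$. As $\Rb_1(I')$ consists of $h$ consecutive residues, this number is also
\[
\max\{h-\kappa,0\}+\max\{h-N+\kappa,0\}.
\]
For $2\leq\kappa\leq N-2$, the latter is at most $\max\{h-2,2h-N\}=h-2$. Hence $\kappa\equiv\eps$ for some sign $\eps$. The sets $R_1(I')$ and $\eps R_1(I)+c$ consist of $h$ consecutive integers, with $0<h<N$, and have the same residues. They thus differ by a translation by a multiple of $N$, and the conclusion follows.

Assume now that $h\leq1$. Let $C$ be the set of the points $(\ell,w)$ with $\ell\in\N$ and $w\in R_\ell(I)$. We call $\ell$ the height of such a point. Let $a$ be the least height in $C$. There is only one point $P=(a,u)$ of this height: this follows from $h\leq1$ if $a=1$, and from~\eqref{eq:between} if $a\geq2$. Let $b>a$ be the least height of a point of $C$ that is not a multiple of $P$, and let $(b,v)$ be any such point. The triangle with vertices $0$, $P$ and $(b,v)$ contains no other integer point, because that point would belong to $C$, have height less than $b$, and not be a multiple of $P$. By Pick's theorem,
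\begin{equation}\label{eq:det}
av-bu=\pm1.
\end{equation}

The heights $a$ and $b$ can be read from the cardinalities of the reduced rows. This is clear for $a$. If $h=0$, then $a\geq2$ and, by~\eqref{eq:det}, $b$ is the least index of a nonempty row that is not divisible by $a$. If $h=1$, then $N\geq2$, and $b$ is the least index of a reduced row with at least two elements. So $I'$ gives the same heights, with points $(a,u')$ and $(b,v')$ such that $av'-bu'=\pm1$.

By~\eqref{eq:affine}, we have $u'\equiv\kappa u+ca$, and we may choose $v\in R_b(I)$ such that $v'\equiv\kappa v+cb$. Then
\[
av'-bu'\equiv\kappa(av-bu)\pmod N.
\]
The point $(b,v)$ is not a multiple of $P$. Indeed, if $h=0$, then $a$ does not divide $b$. If $h=1$, then $N\geq2$ and the congruence shows that $av-bu\neq0$. Hence~\eqref{eq:det} holds for this $v$.

The linear map that sends $(a,u)$ to $(a,u')$ and $(b,v)$ to $(b,v')$ is therefore an automorphism of $\Z^2$ that preserves the height. It has the form $(\ell,w)\mapsto(\ell,\eps w+k\ell)$, with $\eps=\pm1$ and $k\in\Z$. Modulo $N$, it agrees on a basis with $(\ell,w)\mapsto(\ell,\kappa w+c\ell)$. So $\eps\equiv\kappa$ and $k\equiv c$. Finally, $u'/a=\eps u/a+k$ lies both in $I'$ and in $\eps I+k$.
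\end{proof}

\subsection{Conclusion}

Put $\ell=pn-qm$. The inequality $m\leq f_{\alpha,\beta}(n)$ never holds for $\ell<0$. For $\ell=0$, we have $(m,n)=j(p,q)$ with $j\in\N$. By Lemma~\ref{lem:basic}, the inequality then holds if and only if $jq\alpha\in\Z$, that is, if and only if $N$ divides $j$. So every member of the class has the form $\alpha'=M'/(qN)$, with $M'$ positive and coprime to $N$, and all such numbers behave alike for $\ell\leq0$.

Consider such a number, write $M'=px'+qy'$, and let $I=I(x,y)$ and $I'=I(x',y')$. For $\ell\geq1$, condition~\eqref{eq:w} says that $-(xm+yn)\in\Rb_\ell(I)$. It is unchanged when $N(p,q)$ is added to $(m,n)$, so the restriction $n\geq1$ may be dropped. Every integer point can be written as
\[
(m,n)=\ell(m_1,n_1)+j(p,q),\qquad\mbox{and then}\qquad xm+yn=\ell(xm_1+yn_1)+jM.
\]
For a fixed $\ell$, the last expression takes all the residues modulo $N$. Choose $\kappa$ with $\kappa M\equiv M'$, and let $c=\kappa(xm_1+yn_1)-(x'm_1+y'n_1)$. Then
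\begin{equation}\label{eq:forms}
\forall(m,n)\in\Z^2\qquad x'm+y'n\equiv\kappa(xm+yn)-c\ell\pmod N.
\end{equation}
Thus $\alpha'$ is in the class if and only if~\eqref{eq:affine} holds.

Let $h=h(M)$. When $h\geq1$, the row $R_\ell(I)$ has at least $\ell(h-1)+1$ elements. If $h\geq N$, all the rows are therefore full, and~\eqref{eq:affine} amounts to $h(M')\geq N$. This is case~(1).

If $h=N-1\geq2$, all the rows with $\ell\geq2$ are full, since $2N-3\geq N$. The only residue missing from the first row is that of $\fl{x/q}+1$. Note that $xm_1+yn_1+x/q=Mn_1/q$. For $\ell=1$, the inequality $m\leq f_{\alpha,\beta}(n)$ thus fails exactly when
\[
-jM\equiv\fl{Mn_1/q}+1\pmod N.
\]
So $\alpha'$ is in the class if and only if $h(M')=N-1$ and $M'$ singles out the same residue $j$. This is case~(2).

In the remaining cases, $h$ satisfies the assumptions of Lemma~\ref{lem:lift}. Suppose that $\alpha'$ is in the class, and let $\eps$ and $k$ be given by this lemma. We replace $(x',y')$ by $(x'-kq,y'+kp)$. This leaves $M'$ unchanged, translates $I'$ by $-k$, and adds $k\ell$ to $x'm+y'n$. After this change, \eqref{eq:forms} gives $(x',y')\equiv\eps(x,y)\pmod N$. Moreover, $\eps I'$ meets $I$ and has the same reduced rows. It is admissible for $I$ by Lemma~\ref{lem:adm}.

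Conversely, let $(x',y')\equiv\eps(x,y)\pmod N$, with $\eps I(x',y')$ admissible for $I$. Then $M'=px'+qy'$ is positive, because the interval has positive length. It is coprime to $N$, because $M'\equiv\eps M$. Relation~\eqref{eq:forms} holds with $\kappa=\eps$ and $c=0$, and so does~\eqref{eq:affine}, by Lemma~\ref{lem:adm}. Hence $M'/(qN)$ is in the class. This is case~(3), and the theorem is proved.

\end{document}
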